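# The measure of the spectrum of the extended Harper model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the extended Harper operator with axial couplings $\lambda_2,\mu$ and diagonal couplings $\lambda_1,\lambda_3$. Let $x\ge y\ge z$ be the numbers $|\lambda_1+\lambda_3|,|\lambda_2|,|\mu|$ in decreasing order. For every irrational frequency and all non-critical real couplings, we prove that the spectrum has Lebesgue measure $4(x-y)$ if and only if $y^2\ge4\lambda_1\lambda_3$. In the remaining part of the self-dual region the measure is strictly smaller, and for generic couplings it depends on the frequency. Thus no formula of Aubry–André type holds there.

## 1. Introduction

The extended Harper operator acts on $\ell^2(\mathbb Z)$ by
$$
(H_{\alpha,\theta}\psi)(n)=c\big(\theta+(n+\tfrac12)\omega\big)\psi(n+1)+\overline{c\big(\theta+(n-\tfrac12)\omega\big)}\,\psi(n-1)+2\mu\cos(\theta+n\omega)\,\psi(n),
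$$
where $\omega=2\pi\alpha$, $c(t)=\lambda_1e^{-it}+\lambda_2+\lambda_3e^{it}$, and the four couplings are real. It describes an electron on the square lattice in a magnetic flux $\alpha$, with hopping along both axes and both diagonals. The case $\lambda_3=0$ is the triangular lattice. For irrational $\alpha$ the spectrum $\Sigma_\alpha$ does not depend on $\theta$. Our subject is its Lebesgue measure $|\Sigma_\alpha|$.

For $\lambda_1=\lambda_3=0$ we have the almost Mathieu operator, and the answer is the Aubry–André formula [AA]
$$
|\Sigma_\alpha|=4\big||\lambda_2|-|\mu|\big|. \tag{1}
$$
Avron, van Mouche and Simon [AMS] proved its rational counterpart, and Last [L1, L2] proved (1) for $\alpha$ of unbounded type. The remaining frequencies were settled in [JK] for $|\lambda_2|\ne|\mu|$ and in [AK] for $|\lambda_2|=|\mu|$. Although $\Sigma_\alpha$ depends on $\alpha$ in an intricate way, its measure does not depend on $\alpha$ at all.

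Thouless [Th] introduced the extended model in a study of bandwidths, continued in [HTHK]. To describe what is known, put
$$
D=4\lambda_1\lambda_3,\qquad \{x\ge y\ge z\}=\{|\lambda_1+\lambda_3|,\ |\lambda_2|,\ |\mu|\}.
$$
We always have $x^2\ge(\lambda_1+\lambda_3)^2\ge D$. One speaks of regions I, II and III according to whether $x$ is $|\mu|$, $|\lambda_2|$ or $|\lambda_1+\lambda_3|$. The first two are dual to each other, and the third is self-dual.

We call the couplings *critical* if $x=y$ or $x^2=D$. In the usual range $\lambda_j\ge0$, $\mu=1$, the results of Avila, Jitomirskaya and Marx [AJM] imply that $|\Sigma_\alpha|=0$ exactly for critical couplings; see [BJK, §1]. For non-critical couplings, the survey [JM2, Theorem 9.11] records the value $4(x-y)$ for almost every $\alpha$ in regions I and II, and notes that the measure had not been determined in the self-dual region. Our main result is

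**Theorem 1.** *Let $\alpha$ be irrational and let the couplings be non-critical.*

*(i) If $y^2\ge D$, then $|\Sigma_\alpha|=4(x-y)$.*

*(ii) If $y^2<D$, then $|\Sigma_\alpha|<4(x-y)$.*

**Remarks.**

1. Case (i) contains regions I and II, the triangular lattice, and all couplings with $\lambda_1\lambda_3\le0$. Case (ii) is the part of region III where
$$\max(|\lambda_2|,|\mu|)<2\sqrt{\lambda_1\lambda_3}<|\lambda_1+\lambda_3|.$$
The threshold thus lies inside the region of absolutely continuous spectrum [AJM], and is not a boundary of the known phase diagram.
2. In both cases we obtain an exact identity $|\Sigma_\alpha|=4(x-y)-2|F|$, where $F$ is a union of spectral gaps selected by an explicit continued fraction; see (12).
3. No arithmetic condition on $\alpha$ is needed, and the proof uses no rational approximation.

In case (ii) one might expect some other function of the couplings to replace $4(x-y)$. This is not so.

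**Theorem 2.** *Fix $\lambda_2,\mu$, not both zero, and fix $D>\max(\lambda_2^2,\mu^2)$. For all but finitely many values of $|\lambda_1+\lambda_3|>\sqrt D$, the function $\alpha\mapsto|\Sigma_\alpha|$ is not constant on the irrationals.*

For example, if $(\lambda_1,\lambda_2,\lambda_3,\mu)=(2,0,1,1)$, then $4(x-y)=8$, while $|\Sigma_\alpha|$ takes values arbitrarily close to $\sqrt{14}$ and to $4(\sqrt2-1)$. The case $\lambda_2=\mu=0$ must be excluded. There the spectrum is that of an almost Mathieu operator with frequency $2\alpha$, so its measure is $4|\lambda_1-\lambda_3|$ for every irrational $\alpha$ by [L1, JK]. We do not know whether the finitely many exceptions in Theorem 2 actually occur.

Our proof has several antecedents. The comparison of even and odd states at symmetric phases goes back to [Th, AMS]. Gorodetski and Kleptsyn [GK] recently expressed the moments of Lebesgue measure on the almost Mathieu spectrum through four antidiagonal sums, and we use the same sums. The gauge transformation exchanging $\lambda_2$ with $\lambda_1+\lambda_3$ was used by Becker, Jitomirskaya and Krasovsky [BJK] and by Cavicchioli [C]. Together with [JM2, Theorem 9.11], it already extends the almost-every-$\alpha$ formula to the part of region III covered by (i). The function $Q_{y,z}$ defined below also appears in [C], where its zeros determine which gaps close. Here we show that its sign decides whether the measure formula holds. We do so by comparing the spectral shift functions, in the sense of [GS], of three Jacobi matrices attached to the same operator.

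Section 2 sets up this comparison, and Section 3 proves Theorem 1. In Section 4 we study frequencies near a rational, and in Section 5 we prove Theorem 2.

## 2. Symmetry of the couplings and spectral shift functions

The number $D$ is fixed throughout. For real $u,v$ let
$$
Q_{u,v}(t)=u^2+v^2+2uv\cos t-D\sin^2t=(v+u\cos t)^2+(u^2-D)\sin^2t .
$$
This is symmetric in $u,v$. Call $(u,v)$ *admissible* if $\max(u^2,v^2)\ge D$; then $Q_{u,v}\ge0$. For admissible $(u,v)$ and real $w$, let $J_\theta[u,v;w]$ be the Jacobi matrix with diagonal entries $2w\cos(\theta+n\omega)$ and with entry $Q_{u,v}(\theta+(n+\frac12)\omega)^{1/2}$ between sites $n$ and $n+1$.

If $u^2\ge D$, there are real $\lambda_1,\lambda_3$ with sum $u$ and product $D/4$. Taking $\lambda_2=v$ and $\mu=w$ gives $|c|^2=Q_{u,v}$. Hence a diagonal unitary conjugates $H_{\alpha,\theta}$ to $J_\theta[u,v;w]$.

The operators $(W_{j,k}\psi)(n)=e^{ik(\theta+(n+j/2)\omega)}\psi(n+j)$ satisfy
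$$
W_{j,k}W_{j',k'}=e^{i\omega(jk'-kj')/2}\,W_{j+j',k+k'}, \tag{2}
$$
and
$$
H_{\alpha,\theta}=\lambda_1(W_{1,-1}+W_{-1,1})+\lambda_3(W_{1,1}+W_{-1,-1})+\lambda_2(W_{1,0}+W_{-1,0})+\mu(W_{0,1}+W_{0,-1}).
$$
The substitution $W_{j,k}\mapsto W_{k,-j}$ preserves (2), and exchanges $\lambda_2\leftrightarrow\mu$ and $\lambda_1\leftrightarrow\lambda_3$. This is Aubry duality. For irrational $\alpha$ it is an automorphism of the simple $C^*$-algebra generated by the $W_{j,k}$, so it preserves the spectrum.

**Lemma 1.** (Ordering the couplings) *For irrational $\alpha$, the spectrum of $J_\theta[x,y;z]$ is $\Sigma_\alpha$ or $-\Sigma_\alpha$.*

*Proof.* The spectrum of $J_\theta[u,v;w]$ is unchanged by $u\leftrightarrow v$. It is unchanged by $(v,w)\to(-v,-w)$, which is the shift $\theta\to\theta+\pi$. It is reflected by $w\to-w$, as conjugation by $(-1)^n$ shows. Starting from $[\lambda_1+\lambda_3,\lambda_2;\mu]$, we may therefore make all three entries nonnegative.

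By duality we may exchange $v$ and $w$ as long as $u^2\ge D$. First arrange $v\ge w$. If $v>u$, exchange $u$ and $v$, which keeps $u^2\ge D$. Then order $v,w$ once more. ∎

From now on $\Sigma_\alpha$ denotes the spectrum of $J_\theta[x,y;z]$.

For arbitrary real $u,v,w$, admissible or not, write $Q=Q_{u,v}$ and $\beta=u+v$, so that $\beta^2=Q(0)$. Define formal power series in $1/\zeta$ by
$$
g=\cfrac{1}{2w-\zeta-\cfrac{2Q(\omega/2)}{2w\cos\omega-\zeta-\cfrac{Q(3\omega/2)}{2w\cos2\omega-\zeta-\cdots}}},\qquad
m=\cfrac{1}{2w\cos\frac\omega2-\zeta-\cfrac{Q(\omega)}{2w\cos\frac{3\omega}2-\zeta-\cfrac{Q(2\omega)}{2w\cos\frac{5\omega}2-\zeta-\cdots}}},
$$
and put $h=(1+\beta m)/(1-\beta m)$. Define linear functionals $S=S[u,v;w]$ and $B=B[u,v;w]$ on polynomials in $E$ by
$$
\frac{g'}{g}=-\sum_{k\ge0}\frac{S(E^k)}{\zeta^{k+1}},\qquad \frac{h'}{h}=\sum_{k\ge0}\frac{B(E^k)}{\zeta^{k+1}}. \tag{3}
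$$
Their values are polynomials in $u,v,w$, and $B(E)=2\beta$. Set $\ell[u,v,w]=S+B$. The change $(u,v)\to(-u,-v)$ preserves $Q$ and reverses $\beta$. Therefore
$$
\ell[u,v,w]=S+B,\qquad \ell[-u,-v,w]=S-B. \tag{4}
$$

Suppose now that $(u,v)$ is admissible. The matrix $J^s=J_0[u,v;w]$ commutes with the reflection $n\to-n$. Let $J^b$ be $J_{-\omega/2}[u,v;w]$ with the entry $|\beta|$ between sites $0$ and $1$ replaced by $\beta$. It commutes with the reflection $n\to1-n$.

Write $G^s,G^b$ for the resolvents at $\zeta$. Then $g$ is the expansion at infinity of $G^s(0,0)$, and $m$ is that of the Weyl function of the restriction $J_+$ of $J^b$ to $n\ge1$. We use the same letters for these functions. The even and odd parts of $J^b$ are $J_+\pm\beta\langle\delta_1,\cdot\rangle\delta_1$. In particular,
$$
h=1+\beta\,\langle\delta_0-\delta_1,\,G^b(\delta_0-\delta_1)\rangle. \tag{5}
$$

**Lemma 2.** (Permutation symmetry) *The functional $\ell[u,v,w]$ is invariant under all permutations of $u,v,w$.*

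*Proof.* Symmetry in $u,v$ is clear from the definition. Since the values of $\ell$ are polynomials, it suffices to prove symmetry in $v,w$ when $u^2>D$.

Because $J^s$ is tridiagonal and reflection invariant,
$$
G^s(n,-n)=\frac{G^s(n,0)\,G^s(0,-n)}{g}=\frac{G^s(n,0)^2}{g}.
$$
Summing over $n$ gives $g'/g$. Next, $\sum_nG^b(n,1-n)$ is the trace of the difference of the resolvents of the even and odd parts of $J^b$. By the rank one formula, it equals
$$
-\frac{\beta m'}{1+\beta m}-\frac{\beta m'}{1-\beta m}=-\frac{h'}{h}.
$$
Comparing with (3), we obtain for every polynomial $f$
$$
S(f)=\sum_nf(J^s)(n,-n),\qquad B(f)=\sum_nf(J^b)(n,1-n). \tag{6}
$$

Take $H$ with $\lambda_1+\lambda_3=u$, $\lambda_2=v$, $\mu=w$. Since $c(-t)=\overline{c(t)}$ and $c(0)=\beta$, the operators $H_{\alpha,0}$ and $H_{\alpha,-\omega/2}$ commute with the respective reflections. The diagonal unitaries conjugating them to $J^s$ and $J^b$ can be chosen reflection invariant. So (6) remains true with $H_{\alpha,0}$ and $H_{\alpha,-\omega/2}$ in place of $J^s$ and $J^b$.

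Expand $f(H_{\alpha,\theta})=\sum f_{jk}W_{j,k}$ by means of (2); the coefficients do not depend on $\theta$. At $\theta=0$, the sum $\sum_nW_{j,k}(n,-n)$ is $1$ for even $j$ and $0$ for odd $j$. At $\theta=-\omega/2$, the sum $\sum_nW_{j,k}(n,1-n)$ is $1$ for odd $j$ and $0$ for even $j$. Hence
$$
\ell[u,v,w](f)=\sum_{j,k}f_{jk}.
$$
Aubry duality permutes the $f_{jk}$, preserves $u$ and $D$, and exchanges $v$ with $w$. ∎

Fix $R$ larger than the norms of all the Jacobi matrices considered below, for all $\alpha$ and $\theta$.

**Lemma 3.** (Spectral shift functions) *Let $(u,v)$ be admissible and $\beta\ge0$. The functions*
$$
s(E)=1-\tfrac1\pi\arg g(E+i0),\qquad b(E)=\tfrac1\pi\arg h(E+i0)
$$
*take values in $[0,1]$, and for all polynomials $f$,*
$$
S(f)=f(-R)+\int_{-R}^Rf's\,dE,\qquad B(f)=\int_{-R}^Rf'b\,dE. \tag{7}
$$
*Almost everywhere outside the spectrum of $J^b$, $b$ equals $0$ or $1$.*

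*Proof.* If $\beta=0$, then $h=1$ and $b=0$. Otherwise $h$, like $g$, is a Herglotz function. Both are real, finite and nonzero on $\mathbb R\setminus[-R,R]$, and $g\sim-1/\zeta$, $h\to1$ at infinity. Their exponential representations are therefore
$$
g(\zeta)=\frac{1}{-R-\zeta}\exp\Big(-\int_{-R}^R\frac{s(E)\,dE}{E-\zeta}\Big),\qquad h(\zeta)=\exp\int_{-R}^R\frac{b(E)\,dE}{E-\zeta}. \tag{8}
$$
Taking logarithmic derivatives and using (3) gives (7). Outside the spectrum of $J^b$, formula (5) shows that $h$ is real analytic with isolated zeros. This proves the last assertion. ∎

For the rest of the paper the couplings are non-critical, and $J_\theta=J_\theta[x,y;z]$. For $t\ge0$ let $t_\pm$ be the roots of $X^2-tX+D/4$, and let $\rho(t)$ be the larger of their moduli. Since $x>y\ge z$ and $x^2>D$, the roots $x_\pm$ are real, and we label them so that $x_+=\rho(x)$. Moreover $\rho(y),\rho(z)<\rho(x)$. The identity $x_+x_-=y_+y_-$ gives
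$$
Q_{x,y}(t)=|x_++ye^{it}+x_-e^{2it}|^2=\rho(x)^2\prod_\pm\Big|1+\frac{y_\pm}{\rho(x)}e^{it}\Big|^2>0. \tag{9}
$$

With $a_n$ denoting the off-diagonal entries of $J_\theta$, the transfer matrix acting on $(\psi(n),a_{n-1}\psi(n-1))$ is $A(\theta+n\omega)$, where
$$
A(\theta)=\frac{N(\theta)}{Q_{x,y}(\theta+\omega/2)^{1/2}}\in SL(2,\mathbb R),\qquad N(\theta)=\begin{pmatrix}E-2z\cos\theta&-1\\ Q_{x,y}(\theta+\omega/2)&0\end{pmatrix}.
$$
Put $C(\theta)=\operatorname{diag}(1,e^{-i\theta})$. As $\operatorname{Im}\theta\to+\infty$,
$$
C(\theta+\omega)^{-1}N(\theta)C(\theta)=e^{-i\theta}\big(N_\infty+o(1)\big),\qquad N_\infty=\begin{pmatrix}-z&-1\\ D/4&0\end{pmatrix}, \tag{10}
$$
and $N_\infty$ has spectral radius $\rho(z)$.

**Lemma 4.** (Boundary values on the spectrum) *Let $G_\theta=(J_\theta-\zeta)^{-1}$. For every real $\alpha$ and every $\theta$, the Herglotz functions*
$$
G_\theta(0,0)\qquad\text{and}\qquad 1+a_0\langle\delta_0-\delta_1,\,G_\theta(\delta_0-\delta_1)\rangle
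$$
*have boundary argument $\pi/2$ almost everywhere on the spectrum of $J_\theta$.*

*Proof.* Let $\alpha$ be irrational. The Lyapunov exponent vanishes on $\Sigma_\alpha$ by a theorem of Jitomirskaya and Marx [JM1]. We include a short argument covering our range of couplings.

Let $L_A(\varepsilon)$ and $L_N(\varepsilon)$ be the exponents of $A(\cdot+i\varepsilon)$ and $N(\cdot+i\varepsilon)$. By (9) and Jensen's formula, $L_N=L_A+\log\rho(x)$ for small $|\varepsilon|$. We use two results of Avila [Av, Theorems 5 and 6]. The right derivative of the even convex function $L_A$ at $0$ is an integer. If this integer is zero and $L_A(0)>0$, the cocycle is uniformly hyperbolic, so that $E\notin\Sigma_\alpha$.

The function $L_N$ is convex on $\mathbb R$. If the integer were positive, we would have $L_N(\varepsilon)\ge\log\rho(x)+\varepsilon$ for all $\varepsilon>0$. But (10) gives
$$\limsup_{\varepsilon\to\infty}\,(L_N(\varepsilon)-\varepsilon)\le\log\rho(z)<\log\rho(x).$$
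So the integer is zero, and $L_A(0)=0$ on $\Sigma_\alpha$.

Let $m_+$ and $m_-$ be the Weyl functions of the restrictions of $J_\theta$ to $n\ge1$ and $n\le0$. Kotani's theorem for Jacobi matrices ([M]; [Te, Chapters 5 and 8]) states the following. For almost every $\theta$ and almost every $E$ with zero exponent, the boundary values $m_\pm(E+i0)$ have positive imaginary parts and satisfy $a_0^2m_+\overline{m_-}=1$. For rational $\alpha$ the same holds for every $\theta$, almost everywhere on the spectrum, by Floquet theory.

The two functions in the lemma equal
$$
\frac{m_-}{1-a_0^2m_+m_-}\qquad\text{and}\qquad\frac{(1+a_0m_+)(1+a_0m_-)}{1-a_0^2m_+m_-}.
$$
With $k=a_0m_+(E+i0)$, their boundary values are $1/(a_0(\bar k-k))$ and $|1+k|^2/(\bar k-k)$. Both lie on the positive imaginary axis.

It remains to pass from almost every $\theta$ to every $\theta$ when $\alpha$ is irrational. We argue as in [R]. The argument of a Herglotz function is the Poisson integral of its boundary argument. Hence pointwise convergence of Herglotz functions implies weak-$*$ convergence of their boundary arguments in $L^\infty$. Our functions are continuous in $\theta$ and the spectrum does not depend on $\theta$, so the conclusion holds for all $\theta$. ∎

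## 3. Proof of Theorem 1

Consider the four functionals
$$
\ell_1=\ell[x,y,z],\quad \ell_2=\ell[x,-y,-z],\quad \ell_3=\ell[-x,y,-z],\quad \ell_4=\ell[-x,-y,z].
$$
By Lemma 2 and (4), for each column of the following table, $(\ell_i+\ell_j)/2$ and $(\ell_i-\ell_j)/2$ are the functionals $S$ and $B$ of the indicated triple.

| $ij$ | $14$ | $23$ | $13$ | $24$ | $12$ | $34$ |
|---|---|---|---|---|---|---|
| $[u,v;w]$ | $[x,y;z]$ | $[x,-y;-z]$ | $[x,z;y]$ | $[x,-z;-y]$ | $[y,z;x]$ | $[y,-z;-x]$ |

In every column $\beta=u+v\ge0$. The first four columns are admissible. The last two are admissible exactly when $y^2\ge D$.

Apply Lemma 3 to the first two columns. Define functions on $[-R,R]$ by $n_1=s+b$, $n_4=s-b$ for column $14$, and by $n_2=s+b$, $n_3=s-b$ for column $23$. Then $\ell_i(f)=f(-R)+\int f'n_i\,dE$ for each $i$. Put
$$
s_{ij}=\tfrac12(n_i+n_j),\qquad b_{ij}=\tfrac12(n_i-n_j).
$$
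These functions satisfy (7) for the triple in column $ij$, whether or not it is admissible. A bounded function on an interval is determined by its moments. Hence Lemma 3 gives
$$
0\le s_{ij},\,b_{ij}\le1\quad\text{a.e., whenever column $ij$ is admissible.} \tag{11}
$$

The matrices $J^s$ and $J^b$ of the first two columns are $J_\theta$ at the phases $0$, $-\omega/2$, $\pi$ and $\pi-\omega/2$. By Lemma 4 and (5), the functions $s_{14},b_{14},s_{23},b_{23}$ all equal $1/2$ almost everywhere on $\Sigma_\alpha$. That is,
$$
(n_1,n_2,n_3,n_4)=(1,1,0,0)\quad\text{a.e. on }\Sigma_\alpha .
$$
Outside $\Sigma_\alpha$, the function $b_{23}$ equals $0$ or $1$. It equals $1$ where $h<0$, which is the set
$$
F=\{E\notin\Sigma_\alpha:\ (x-y)\,|m(E)|>1\},
$$
with $m$ taken for the triple $[x,-y;-z]$. Since $\int b_{23}\,dE=B(E)=2(x-y)$, we obtain
$$
|\Sigma_\alpha|=4(x-y)-2|F|. \tag{12}
$$

*Case (i).* Now (11) applies to columns $12$ and $34$. Therefore $n_2=s_{12}-b_{12}\le1$ and $n_3=s_{34}+b_{34}\ge0$. Thus $b_{23}\le1/2$ almost everywhere, and $|F|=0$.

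*Case (ii).* Suppose that $|F|=0$. Then $n_2=n_3$ almost everywhere outside $\Sigma_\alpha$, so there
$$
(s_{12},b_{12},s_{34},b_{34})=(s_{13},b_{13},s_{24},b_{24}).
$$
On $\Sigma_\alpha$ the left side is $(1,0,0,0)$. By (11) for columns $13$ and $24$, all four functions $s_{12},b_{12},s_{34},b_{34}$ take values in $[0,1]$. We show that this is impossible.

First we claim that, for each of the columns $12$ and $34$, the formal series $g$ is the expansion of the Borel transform of a compactly supported probability measure. The same is true of $m$ if $\beta>0$.

Indeed, define functions $g$ and $h$ by (8), using $s_{ij}$ and $b_{ij}$. Since $0\le s_{ij}\le1$, the function $g$ is Herglotz. If $\beta>0$, then $h$ is Herglotz because $0\le b_{ij}\le1$ and $\int b_{ij}\,dE=2\beta$. Hence so is $m=\beta^{-1}(h-1)/(h+1)$. By (7), the expansions of $g$ and $h$ at infinity have the same logarithmic derivatives and leading terms as the formal series, so they coincide with them. Thus $g$ and $m$ are Herglotz, analytic at infinity and asymptotic to $-1/\zeta$. This proves the claim.

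Write $Q=Q_{y,z}$, so that $Q_{y,-z}=Q(\cdot+\pi)$. Apart from an initial factor $2$, the numerators of these four continued fractions are taken from the four sequences
$$
\big(Q(\theta_0+(k+\tfrac12)\omega)\big)_{k\ge0},\qquad \big(Q(\theta_0+k\omega)\big)_{k\ge0},\qquad \theta_0\in\{0,\pi\}. \tag{13}
$$
In the second kind of sequence, the term $k=0$ is $\beta^2$ and the numerators start at $k=1$.

Now $Q$ is a quadratic polynomial in $\cos t$. At $\cos t=-yz/D\in(-1,0]$ it takes the value
$$
-\frac{(D-y^2)(D-z^2)}{D}<0.
$$
Since $\alpha$ is irrational, each sequence in (13) contains a negative term. Also, the numbers $\cos(\theta_0+j\omega/2)$, with $j\ge0$ and $\theta_0\in\{0,\pi\}$, are pairwise distinct. So at most two of the four sequences contain a zero.

Choose a sequence with no zero. If it is of the second kind, then $\beta>0$. The numerators $\kappa_1,\kappa_2,\dots$ of the corresponding continued fraction satisfy $\kappa_1,\dots,\kappa_{n-1}>0>\kappa_n$ for some $n$. By the classical formula for Hankel determinants [W], its moments $c_k$ satisfy
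$$
\det(c_{i+j})_{i,j=0}^{n}=\kappa_1^{n}\kappa_2^{n-1}\cdots\kappa_n<0.
$$
They cannot be the moments of a positive measure. This contradicts the claim, so $|F|>0$, and (12) completes the proof. ∎

**Remark.** In case (i) we have shown that $2b_{23}$ is the indicator function of $\Sigma_\alpha$. Hence $\int_{\Sigma_\alpha}f'\,dE=2B[x,-y;-z](f)$ for every polynomial $f$. For irrational $\alpha$, this extends the moment formula of [GK] beyond the almost Mathieu operator.

## 4. Frequencies close to a rational

For real $\alpha$ let
$$
S_-(\alpha)=\bigcap_\theta\sigma(J_{\alpha,\theta}),\qquad M(\alpha)=|S_-(\alpha)|.
$$
For irrational $\alpha$ we have $M(\alpha)=|\Sigma_\alpha|$. We will show that every rational value $M(r)$ is a limit of irrational ones. Results similar to the next lemma for Schrödinger operators are in [L1, Sh].

**Lemma 5.** (Estimate from above) *The function $M$ is upper semicontinuous on $\mathbb R$.*

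*Proof.* Let $\alpha_j\to\alpha$. Passing to a subsequence, assume that the indicator functions of $S_-(\alpha_j)$ converge weak-$*$ to a function $\chi\le1$ on $[-R,R]$.

Fix $\theta$, and let $\pi\xi_j$ and $\pi\xi$ be the boundary arguments of $G_\theta(0,0)$ at the frequencies $\alpha_j$ and $\alpha$. The operators converge strongly, so $\xi_j\to\xi$ weak-$*$. By Lemma 4, $\xi_j=1/2$ almost everywhere on $S_-(\alpha_j)$. Hence $\chi\le2\min(\xi,1-\xi)$, which vanishes almost everywhere outside $\sigma(J_{\alpha,\theta})$.

By norm continuity in $\theta$, the set $S_-(\alpha)$ is already the intersection over a countable dense set of phases. So $\chi=0$ almost everywhere outside $S_-(\alpha)$, and $\lim M(\alpha_j)=\int\chi\le M(\alpha)$. ∎

For $\alpha=p/q$ in lowest terms, let $T(\theta)=A(\theta+(q-1)\omega)\cdots A(\theta)$ and $\Delta(E,\theta)=\operatorname{tr}T(\theta)$. The spectrum of $J_\theta$ is $\{E:|\Delta(E,\theta)|\le2\}$. We need Chambers' formula [Ch] in the form
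$$
\Delta(E,\theta)=\frac{P(E)+\gamma(\theta)}{\Pi(\theta)},\qquad |\gamma|\le4\rho(z)^q,\qquad \Pi=\rho(x)^q\Big(1+O\big((\rho(y)/\rho(x))^q\big)\Big). \tag{14}
$$
Here $P$ is a monic polynomial of degree $q$, and $\gamma$ and $\Pi$ do not depend on $E$.

To verify (14), let $\Pi(\theta)$ be the product of the $q$ denominators in $A$. Its asymptotics follow from (9). The trace of the product of the matrices $N$ is a real trigonometric polynomial in $\theta$, invariant under $\theta\to\theta+2\pi/q$. By (10), its degree is at most $q$, and the coefficient of $e^{-iq\theta}$ is a unimodular constant times $\operatorname{tr}N_\infty^q$. This gives (14).

**Lemma 6.** (Estimate from below) *Let $r=p/q$, and let $p'/q'$ satisfy $p'q-pq'=1$. Then*
$$\liminf_{q'\to\infty}M(p'/q')\ge M(r).$$

*Proof.* We may assume $M(r)>0$. By (14), $S_-(r)=P^{-1}(I)$ for a closed interval $I$, and $\max_\theta|\Delta(E,\theta)|<2$ when $P(E)$ is interior to $I$. So, up to a set of arbitrarily small measure, $S_-(r)$ is a finite union $K$ of compact intervals on which this strict inequality holds. Primes will refer to the frequency $\omega'=\omega+\delta$, where $\delta=2\pi/(qq')$.

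*Step 1.* We claim that $|\Delta'(E,\theta)|\le2+o(1)$, uniformly in $E\in K$ and $\theta$. The proof is a standard averaging step.

For $E\in K$, the matrix $T(\theta)$ is elliptic. It has a unique fixed point $Z(\theta)$ in the upper half-plane, depending smoothly on $(E,\theta)$. By uniqueness, $A(\theta)\cdot Z(\theta)=Z(\theta+\omega)$. Let $k(\theta)$ be the derivative of the Möbius map $A(\theta)$ at $Z(\theta)$. For smooth periodic $Y$, put $\tilde Z=Z+\delta Y$. Then
$$
A'(\theta)\cdot\tilde Z(\theta)-\tilde Z(\theta+\omega')=\delta\big[k(\theta)Y(\theta)-Y(\theta+\omega)+\Phi(\theta)\big]+O(\delta^2),
$$
where $\Phi$ is smooth and does not depend on $Y$ or $\delta$.

The product $\prod_{j<q}k(\theta+j\omega)$ is the multiplier of $T(\theta)$ at its fixed point. It differs from $1$ because $|\Delta|<2$. So the vanishing of the bracket is an invertible linear system on each orbit of $\theta\to\theta+\omega$, and it has a smooth solution $Y$.

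With this choice, $A'(\theta)\cdot\tilde Z(\theta)$ is at hyperbolic distance $O(\delta^2)$ from $\tilde Z(\theta+\omega')$. Since the matrices act by isometries, $T'(\theta)$ moves $\tilde Z(\theta)$ by a distance $d=O(q'\delta^2)=o(1)$. Therefore $|\Delta'|\le2\cosh(d/2)=2+o(1)$.

*Step 2.* Put $f(E)=\Delta'(E,0)$. By Step 1 and (14) for $p'/q'$, we have $\Delta'(E,\theta)=f(E)+o(1)$, uniformly in $E\in K$ and $\theta$. Fix $\eta\in(0,1)$. For large $q'$ we then have $|f|\le2+\eta$ on $K$, and
$$
\{E\in K:|f(E)|\le2-\eta\}\subset S_-(p'/q').
$$

*Step 3.* All zeros $E_i$ of the polynomial $f$ lie in $[-R,R]$. They cut the components of $K$ into subintervals. On such a subinterval,
$$
(\log|f|)''=-\sum_i(E-E_i)^{-2}\le-d^{-2}.
$$
Here $d$ is the length of the subinterval if one of its ends is a zero, and $d=2R$ otherwise. By concavity, the part of the subinterval where $|f|>2-\eta$ is an interval, whose length $l$ satisfies
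$$
\frac{l^2}{8d^2}\le\log\frac{2+\eta}{2-\eta}\le2\eta.
$$
So $l\le4d\sqrt\eta$. The sum of the numbers $d$ is bounded by a constant depending only on $K$ and $R$. Hence $M(p'/q')\ge|K|-C_K\sqrt\eta$ for large $q'$. Letting $\eta\to0$ and then $|K|\to M(r)$ proves the lemma. ∎

**Lemma 7.** *For every rational $r$ there are irrational $\alpha_j\to r$ with $|\Sigma_{\alpha_j}|\to M(r)$.*

*Proof.* Let $\varepsilon>0$. By Lemma 6 we can choose rationals $r=r_0<r_1<\cdots$ with
$$M(r_{i+1})>M(r_i)-2^{-i-1}\varepsilon.$$
The increments may be taken so small that the limit $\alpha$ is a Liouville number in $(r,r+\varepsilon)$. Lemma 5 at $\alpha$ gives $M(\alpha)\ge M(r)-\varepsilon$. Let $\varepsilon\to0$ and apply Lemma 5 at $r$. ∎

## 5. Proof of Theorem 2

Rescale so that $D=1$, and write
$$
x=\cosh\tau,\qquad y=\cos\varphi,\qquad z=\cos\psi,\qquad \nu=e^\tau .
$$
Here $\tau>0$ varies, while $0<\varphi\le\psi\le\pi/2$ and $\varphi<\pi/2$ are fixed. If $|\Sigma_\alpha|$ is constant on the irrationals, then Lemma 7 and Theorem 1(ii) give
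$$
M(0)=M(1/2)<4(x-y). \tag{15}
$$
We show that (15) holds for only finitely many $\tau$.

We use the following elementary fact. For $c_2>0$ and $|c_3|\le1$, the convex function $\sqrt{(t+c_1)^2+c_2^2}+c_3t$ has a critical point on $\mathbb R$ only if $|c_3|<1$. The critical value is then $-c_1c_3+c_2\sqrt{1-c_3^2}$. The minimum over $[-1,1]$ is either this value or an endpoint value.

*The frequency $0$.* Put $t=\cos\theta$. The spectrum of $J_\theta$ is $[2zt-2\sqrt Q,\ 2zt+2\sqrt Q]$, where
$$Q=(t+xy)^2+\sinh^2\tau\,\sin^2\varphi.$$
Hence
$$
M(0)=2\min_{|t|\le1}\big(\sqrt Q+zt\big)+2\min_{|t|\le1}\big(\sqrt Q-zt\big)\ \ge\ 4\sinh\tau\sin\varphi\sin\psi>0 .
$$
At $t=\pm1$ we have $\sqrt Q=x\pm y$. So, for each $\tau$, $M(0)$ is the value of one of finitely many fixed Laurent polynomials in $\nu$.

*The frequency $1/2$.* The matrix $J_\theta$ has diagonal entries $\pm2z\cos\theta$ and squared off-diagonal entries $Q_\pm=x^2+y^2\pm2xy\sin\theta-\cos^2\theta$. Its spectrum is given by
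$$|E^2-4z^2\cos^2\theta-Q_+-Q_-|\le2\sqrt{Q_+Q_-}.$$
With $t=\cos2\theta$, this reads
$$
\big|E^2-\cosh2\tau-2(y^2+z^2)-t\cos2\psi\big|\le\sqrt{(t+\cosh2\tau\cos2\varphi)^2+\sinh^22\tau\,\sin^22\varphi}.
$$
The interval allowed for $E^2$ is $[4y^2,4x^2]$ at $t=-1$, and $[4z^2,\,4(x^2+y^2+z^2-1)]$ at $t=1$.

Thus $S_-(1/2)=\{E:U_-\le E^2\le U_+\}$, where
$$
U_+\in\{4x^2,\ 4(x^2+y^2+z^2-1),\ V_+\},\qquad U_-\in\{4y^2,\ V_-\},
$$
$$
V_\pm=\sin^2(\varphi\pm\psi)\,\nu^2+2(y^2+z^2)+\sin^2(\varphi\mp\psi)\,\nu^{-2}.
$$
The critical values $V_\pm$ can occur only if $z>0$. Under (15) we have $M(1/2)>0$, so $M(1/2)=2(\sqrt{U_+}-\sqrt{U_-})$.

*Conclusion.* Suppose that (15) holds for infinitely many $\tau$. On an infinite subset of these, each of $M(0),U_+,U_-$ is given by one fixed Laurent polynomial in $\nu$. On that subset,
$$
\sqrt{U_\pm}=\frac{U_+-U_-}{M(0)}\pm\frac{M(0)}4 .
$$
It follows that the Laurent polynomials representing $U_\pm$ are squares of rational functions, and hence squares of Laurent polynomials.

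An expression $a\nu^2+e+a'\nu^{-2}$ with $(a,a')\ne(0,0)$ is such a square only if $e^2=4aa'$. For $V_\pm$ we have $e=2(y^2+z^2)$ and $2\sqrt{aa'}=2(y^2-z^2)$, so they are not squares when $z>0$. The expression
$$4(x^2+y^2+z^2-1)=\nu^2+4(y^2+z^2)-2+\nu^{-2}$$
is a square only if $y^2+z^2=1$, because $y>0$, and then it equals $4x^2$.

Therefore $U_+=4x^2$ and $U_-=4y^2$, which gives $M(1/2)=4(x-y)$. This contradicts (15). ∎

For the example in the introduction we have $D=8$ and $(x,y,z)=(3,1,0)$. Undoing the scaling in the formulas above gives
$$M(0)=4\min_{|t|\le1}\sqrt{8t^2+6t+2}=\sqrt{14},\qquad M(1/2)=4(\sqrt2-1).$$
By Lemma 7, both numbers are limits of $|\Sigma_\alpha|$ along irrational frequencies.
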